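\documentclass[12pt,reqno]{amsart}
\allowdisplaybreaks[4]
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dq}{\partial_q}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\done}{\hfill$\square$\par\medskip}
\begin{document}

\begin{center}
{\large\bf MINIMAL SEEDS AND A CHARACTERISATION OF THE GENERALISED
$q$-WRONSKIAN SOLUTIONS OF THE $q$-DEFORMED MODIFIED KP HIERARCHY}

\vskip 15pt
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent\textbf{Abstract:} We give a necessary and sufficient condition for an arbitrary formal solution of the $q$-mKP hierarchy to be a generalised $q$-Wronskian solution over a seed in the $M$-component $q$-cmKP hierarchy. In particular, a solution is a generalised $q$-Wronskian solution over the free operator if and only if the number of components of $(L^l)_{\le0}$ is bounded in $l$, and a bound $M\ge1$ gives a determinant of order less than $4M$. For every $l$-constrained solution, the number of components of $(L^{lj})_{\le0}$ is an integer multiple of $j$ plus an eventually periodic function of $j$. The results also hold for the classical mKP hierarchy.

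\section{INTRODUCTION}

Replacing the derivative by the $q$-derivative $\dq$ turns the KP hierarchy and its modified version into the $q$-KP and $q$-mKP hierarchies. Wave functions, $\tau$ functions and gauge transformations all survive this deformation \cite{Il,HLC,YWTX}. The $l$-constrained $q$-mKP hierarchy with $M$ components, or $M$-component $q$-cmKP hierarchy, is defined by
\begin{equation}\label{con}
(L^l)_{\le0}=\sum_{i=1}^{M}s_i\circ\dq^{-1}\circ r_i\circ\dq .
\end{equation}
We write $M_l(L)$ for the least $M$ for which \eqref{con} holds, and $M_l(L)=\infty$ if there is none.

Wronskian solutions of the constrained KP hierarchy were studied by Oevel and Strampp \cite{OS}, and their $q$-analogues by He, Li and Cheng \cite{HLC}. Yi, Wang, Tian and Xu \cite{YWTX} considered the generalised $q$-Wronskian solutions $L=T_{n+k}\dq T_{n+k}^{-1}$ of the $q$-mKP hierarchy. They split $(L^l)_{\le0}$ into groups of $n$, $k$ and $1$ terms, and gave criteria for shortening the first two groups to $\alpha$ and $\beta$ terms, so that $M_l(L)\le\alpha+\beta+1$. Recently Zhang, Cheng and Guan \cite{ZCG} constructed generalised Wronskian solutions of the classical cmKP hierarchy and proved that they satisfy its bilinear equations. In these results the solution is given as a determinant from the outset, and $l$ is fixed.

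Our purpose is to remove both restrictions. We start from an arbitrary solution $L$ and ask when a gauge transformation $T_{n+k}$ produces it from a seed $L_0$ with $M_l(L_0)\le M$. The answer (Theorem 2) is that this happens if and only if
\[
M_a(L)<\infty\quad\text{and}\quad M_b(L)<(M+1)\,b/l
\]
for some $a,b$ with $\gcd(a,b)=l$. The threshold is sharp, and a single seed is optimal for all multiples of $l$ (Theorem 1). For the seed $\dq$ we obtain a converse to the bound $M_l(L)\le n+k+1$ of \cite{YWTX}, with a linear estimate for the order of the determinant (Theorem 3). Finally we determine how $M_l(L)$ behaves for large $l$: the set of $l$ for which a given solution satisfies \eqref{con} with a given $M$ is the union of a finite set and finitely many arithmetic progressions (Theorem 4). As far as we know, these theorems are new also for $q=1$.

The proofs use several known ideas. Section 2 adapts to the $q$-mKP hierarchy Sato's Grassmannian \cite{Sa} and the description of constraints and Darboux transformations by Helminck and van de Leur \cite{HL1,HL2}. The minimal subspaces of Section 3 are linear analogues of the tidy subgroups of Willis \cite{Wi}, and their growth law corresponds to results of M\"oller \cite{Mo}; see \cite{CH} for difference fields. We obtain that law by averaging with the Harder--Narasimhan filtration of a family of subspaces \cite{FW}. Approximation of almost invariant subspaces by invariant ones is studied in \cite{KP,PR} for families at bounded mutual distance, whereas the distances in our families are unbounded.

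Section 2 expresses $M_l(L)$ and $T_{n+k}$ in terms of subspaces. Section 3 contains the four theorems. Section 4 shows by examples that their hypotheses and conclusions are sharp in several respects, and Section 5 concludes.

\section{THE $q$-MKP HIERARCHY AND $T_{n+k}$ OVER AN ARBITRARY SEED}

Let $q\in\C\setminus\{0\}$ not be a root of unity, and put
\[
\theta(f(x))=f(qx),\qquad \dq(f)=\frac{\theta(f)-f}{(q-1)x}.
\]
We also allow $q=1$, with $\theta=\mathrm{id}$ and $\dq=\partial_x$. All functions belong to $R=\C[[x,t_1,t_2,\dots]]$. The constant term of $f$ is denoted by $f|_0$, and $f$ is invertible exactly when $f|_0\neq0$.

Let $\E$ be the ring of operators $\sum_{i\le d}p_i\dq^i$ with $p_i\in R$ and $\dq\circ f=\theta(f)\dq+\dq(f)$. Let $\D=R[\dq]$, and let $\E_{<d}$ and $\E_{\le d}$ consist of the operators of the indicated orders. Conjugation is defined by $(AB)^*=B^*A^*$, $f^*=f$ and $\dq^*=-\dq\theta^{-1}$. Since $f\dq=\dq\circ\theta^{-1}(f)+\dq^*(f)$, we have
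\begin{equation}\label{adj}
\dq^{-1}\circ f\circ A-\dq^{-1}\circ A^*(f)\in\D,\qquad A\in\D .
\end{equation}

A \emph{dressing operator} is an operator $Z\in\E$, of any order $d$ and with invertible leading coefficient, which satisfies the Sato equations
\[
Z_{t_m}=-(L^m)_{\le0}Z,\qquad L=Z\dq Z^{-1},\qquad m\ge1 .
\]
By a \emph{solution} of the $q$-mKP hierarchy we mean such an $L$. We put $B_m=(L^m)_{\ge1}$.

Eigenfunctions $\Phi$ and adjoint eigenfunctions $\Psi$ are defined by $\Phi_{t_m}=B_m(\Phi)$ and $\Psi_{t_m}=-B_m^*(\Psi)$. A \emph{potential} $\Omega=\dq^{-1}(\Phi\Psi)$ is a function with
\[
\dq(\Omega)=\Phi\Psi,\qquad \Omega_{t_m}=(\dq^{-1}\circ\Psi\circ B_m)_{\ge0}(\Phi).
\]
It is unique up to a constant, and it exists by Lemma 2 below.

Now let $L_0$ be a solution, called the \emph{seed}, and let $n\ge k\ge0$. Take linearly independent adjoint eigenfunctions $\Psi_1,\dots,\Psi_k$ of $L_0$, eigenfunctions $\Phi_0,\dots,\Phi_n$ of $L_0$, and potentials $\Omega_{ji}=\dq^{-1}(\Phi_i\Psi_j)$. The generalised $q$-Wronskian $IW^q_{k,p}$ of $p\ge k$ eigenfunctions is the determinant whose columns are
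\[
\bigl(\Omega_{ki},\dots,\Omega_{1i},\Phi_i,\dq(\Phi_i),\dots,\dq^{p-k-1}(\Phi_i)\bigr)^{T},
\]
with $IW^q_{0,0}=1$. Assume that $IW^q_{k,n}(\Phi_1,\dots,\Phi_n)$ and $IW^q_{k,n+1}(\Phi_1,\dots,\Phi_n,\Phi_0)$ are invertible, and put
\begin{equation}\label{T}
T_{n+k}=\frac{1}{IW^q_{k,n+1}(\Phi_1,\dots,\Phi_n,\Phi_0)}
\begin{vmatrix}
\Omega_{k1}&\cdots&\Omega_{kn}&\dq^{-1}\circ\Psi_k\\
\vdots&&\vdots&\vdots\\
\Omega_{11}&\cdots&\Omega_{1n}&\dq^{-1}\circ\Psi_1\\
\Phi_1&\cdots&\Phi_n&1\\
\vdots&&\vdots&\vdots\\
\dq^{n-k}(\Phi_1)&\cdots&\dq^{n-k}(\Phi_n)&\dq^{n-k}
\end{vmatrix},
\end{equation}
where the cofactors stand to the left of the operators. We call $L=T_{n+k}L_0T_{n+k}^{-1}$ a \emph{generalised $q$-Wronskian solution over $L_0$}.

\head{Remark 1} The operator of \cite{YWTX} corresponds to $L_0=\dq$ and $\Phi_0=1$. Changing $\Phi_0$ only multiplies $T_{n+k}$ on the left by an invertible function. We leave $\Phi_0$ free so that the elementary gauge transformation $L=\Phi_0^{-1}L_0\Phi_0$ is included, as the case $n=k=0$.

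\medskip
Let $H=\C((\lambda^{-1}))$ and $H_{<d}=\lambda^{d-1}\C[[\lambda^{-1}]]$. For subspaces of $H$ put
\[
\delta(X,Y)=\dim X/(X\cap Y)=\dim(X+Y)/Y .
\]
This function satisfies the triangle inequality $\delta(X,Y)\le\delta(X,A)+\delta(A,Y)$. We call $X$ and $Y$ \emph{commensurable} if $\delta(X,Y)$ and $\delta(Y,X)$ are finite.

A subspace $U$ is \emph{regular of degree $d$} if $H=U\oplus H_{<d}$. Equivalently, the degrees of its nonzero elements are exactly $d,d+1,\dots$. A \emph{regular pair} of degree $d$ is a pair $U\supset U'$ of regular subspaces of degrees $d$ and $d+1$; then $\dim U/U'=1$. If $U$ and $V$ are regular of degrees $d$ and $e$, then
\begin{equation}\label{ind}
\delta(U,V)+d=\delta(V,U)+e ,
\end{equation}
where both sides may be infinite. Indeed, for large $N$ the dimension of $(U+V)\cap H_{<N}$ equals both $N-d+\delta(V,U)$ and $N-e+\delta(U,V)$.

For a vector space $X$ write $\widehat X=X[[x,t_1,t_2,\dots]]$. A linear map on $X$ extends coefficientwise to an $R$-linear map on $\widehat X$ commuting with $\dq$ and all $\partial_{t_m}$. By the assumption on $q$, a series killed by $\dq$ does not depend on $x$.

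Let $E=e_q(x\lambda)\exp(\sum_m t_m\lambda^m)\in\widehat H$, where $e_q$ is the $q$-exponential, so that $\dq(E)=\lambda E$ and $E|_0=1$. For $P=\sum p_i\dq^i$ put $PE=(\sum p_i\lambda^i)E$. The \emph{wave function} of $Z$ is $w=ZE$, and we put $Pw=(PZ)E$. The map $P\mapsto Pw$ is injective, and
\begin{equation}\label{act}
\lambda w=Lw,\qquad \dq(Pw)=(\dq P)w,\qquad (Pw)_{t_m}=(P_{t_m}+PB_m)w .
\end{equation}

\head{Lemma 1} Let $w=ZE$ be a wave function, with $Z$ of order $d$. Then
\[
U=\Span\{\dq^j(w)|_0:j\ge0\},\qquad U'=\Span\{\dq^j(w)|_0:j\ge1\}
\]
form a regular pair of degree $d$, and
\begin{equation}\label{dec}
\begin{aligned}
\widehat H&=\widehat U\oplus\E_{<0}w, &\qquad Pw\in\widehat U&\iff P\in\D,\\
\widehat H&=\widehat{U'}\oplus\E_{\le0}w, &\qquad Pw\in\widehat{U'}&\iff P\in\D\dq .
\end{aligned}
\end{equation}
Conversely, let $(U,U')$ be a regular pair of degree $d$ and let $\varphi$ be a linear form on $U$ with kernel $U'$. There is a unique $w\in\widehat U\cap\E_{\le d}E$ with $\varphi(w)=1$, and its nonzero constant multiples are exactly the wave functions with pair $(U,U')$.

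\head{Proof.} For every regular $U$ of degree $d$ we have
\begin{equation}\label{dec0}
\widehat H=\widehat U\oplus\E_{<d}E .
\end{equation}
Indeed, since $E|_0=1$, the equation $f=u+gE$ has a unique solution $u\in\widehat U$, $g\in\widehat{H_{<d}}$, found by induction on the degree of the monomials in $x,t$.

Let $w$ be a wave function. The series $\dq^j(w)|_0$ has degree exactly $d+j$, so $(U,U')$ is a regular pair. By \eqref{act}, every derivative of $w$ of positive order with respect to $\dq$ and the $\partial_{t_m}$ lies in $\D\dq w$. So all Taylor coefficients of $w$ other than $w|_0$ lie in $U'$. Hence $\D w\subset\widehat U$ and $\D\dq w\subset\widehat{U'}$, and \eqref{dec} follows from \eqref{dec0}. We also see that $\varphi(w)$ is a nonzero constant.

Now let a regular pair be given. By \eqref{dec0}, $\widehat U\cap\E_{\le d}E=R\cdot SE$ for a unique monic operator $S$ of order $d$. The series $(SE)|_0$ has degree $d$, so it is not in $U'$, and $\varphi(SE)$ is invertible. Thus $w=ZE$ with $Z=\varphi(SE)^{-1}S$ is the unique element required. From $\varphi(w)=1$ we get $\dq(w),w_{t_m}\in\widehat{U'}$. With $L=Z\dq Z^{-1}$ this gives
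\[
\bigl(Z_{t_m}+(L^m)_{\le0}Z\bigr)E=w_{t_m}-B_mw\in\widehat{U'}\cap\E_{\le d}E=0 .
\]
So $w$ is a wave function. Its pair is contained in $(U,U')$ and has the same degree, hence equals $(U,U')$.
\done

We call $(U,U')$ \emph{a pair of $L$}. The next lemma describes the data in \eqref{T} in terms of it.

\head{Lemma 2} Let $w$ and $U$ be as in Lemma 1.

\noindent\textbf{(I)} For each $h\in H$ there is a unique $\Psi_h\in R$ with $h\equiv(\dq^{-1}\circ\Psi_h)w$ modulo $\widehat U$. The map $h\mapsto\Psi_h$ identifies $H/U$ with the space of adjoint eigenfunctions.

\noindent\textbf{(II)} Let $X=U\oplus\C h_1\oplus\dots\oplus\C h_k$ and $\Psi_j=\Psi_{h_j}$. The formulas
\[
\Phi=\varphi(w),\qquad \dq^{-1}(\Phi\Psi_j)=\varphi\bigl((\dq^{-1}\circ\Psi_j)w\bigr)
\]
give a bijection between linear forms $\varphi$ on $X$ and eigenfunctions $\Phi$ equipped with $k$ potentials.

\head{Proof.} \textbf{(I)} By \eqref{dec}, $h\equiv Qw$ for a unique $Q\in\E_{<0}$. Applying $\dq$ gives $\dq Q\in\D\cap\E_{\le0}=R$, and this function is $\Psi_h$. For any $\Psi\in R$, the class of $(\dq^{-1}\circ\Psi)w$ in $\widehat{H/U}$ is killed by $\dq$, and it vanishes only if $\Psi=0$. By \eqref{adj} and \eqref{act}, its $t_m$-derivative is the class belonging to $\Psi_{t_m}+B_m^*(\Psi)$. So the class is constant if and only if $\Psi$ is an adjoint eigenfunction.

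\textbf{(II)} The equations for $\Phi$ and for the potentials follow by applying $\varphi$ to \eqref{act}, since $\dq^{-1}\circ((\Psi_j)_{t_m}+\Psi_jB_m)=(\dq^{-1}\circ\Psi_j\circ B_m)_{\ge0}$. An eigenfunction is determined by the numbers $\dq^i(\Phi)|_0$, and each potential by its constant term. These numbers are the values of $\varphi$ on the vectors
\begin{equation}\label{basis}
\bigl((\dq^{-1}\circ\Psi_j)w\bigr)\big|_0\quad(1\le j\le k),\qquad \dq^i(w)|_0\quad(i\ge0),
\end{equation}
which form a basis of $X$.
\done

\head{Proposition 1} If $(U,U')$ is a pair of $L$, then
\[
M_l(L)=\delta(\lambda^lU,U').
\]
If this number is finite, \eqref{con} holds with $M=M_l(L)$, with eigenfunctions $s_i$, and with functions $r_i$ satisfying $(r_i)_{t_m}=-(\dq B_m\dq^{-1})^*(r_i)$.

\head{Proof.} Let $h_1,\dots,h_M$ represent a basis of $(\lambda^lU+U')/U'$. Then $\lambda^lu\equiv\sum\varphi_i(u)h_i$ modulo $U'$ for linear forms $\varphi_i$ on $U$. Thus $L^lw\equiv\sum s_ih_i$ modulo $\widehat{U'}$, where the $s_i=\varphi_i(w)$ are eigenfunctions. The proof of Lemma 2(I) applies with $U'$, $\dq w$ and $\dq B_m\dq^{-1}\in\D$ in place of $U$, $w$ and $B_m$. It gives $h_i\equiv(\dq^{-1}\circ r_i\circ\dq)w$ with $r_i$ as stated. By \eqref{dec}, $L^l-\sum s_i\circ\dq^{-1}\circ r_i\circ\dq$ lies in $\D\dq$, which is \eqref{con}.

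Conversely, let \eqref{con} hold with arbitrary $s_i,r_i\in R$. The class of $(\dq^{-1}\circ r_i\circ\dq)w$ modulo $\widehat{U'}$ is killed by $\dq$, so at $t=0$ it is a constant $h_i\in H/U'$. At $t=0$ we then have $\lambda^lw\equiv\sum s_ih_i$. Comparing the coefficients of the powers of $x$ shows that the image of $\lambda^lU$ in $H/U'$ lies in the span of the $h_i$.
\done

In particular
\begin{equation}\label{sand}
\delta(\lambda^lU,U)\le M_l(L)\le\delta(\lambda^lU,U)+1 ,
\end{equation}
and by \eqref{ind}, $M_l(L)$ is finite if and only if $\lambda^lU$ and $U$ are commensurable.

\head{Proposition 2} Let $(U,U')$ be a pair of $L_0$.

\noindent\textbf{(I)} Every $L=T_{n+k}L_0T_{n+k}^{-1}$ is a solution. It has a pair $(V,V')$ with $\delta(U,V)\le n$ and $\delta(V,U)\le k$, and
\begin{equation}\label{up}
M_l(L)\le M_l(L_0)+n+k+1,\qquad l\ge1 .
\end{equation}
\textbf{(II)} Let $L$ be a solution with a pair $(V,V')$ such that $n=\delta(U,V)$ and $k=\delta(V,U)$ satisfy $k\le n<\infty$. Then $L=T_{n+k}L_0T_{n+k}^{-1}$ for an operator of the form \eqref{T}.

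\head{Proof.} Let $w$ be a wave function of $L_0$ with pair $(U,U')$, of degree $d$, and let $X$ be as in Lemma 2. Take $p\ge k$ linear forms $\varphi_1,\dots,\varphi_p$ on $X$ with common kernel $Y$, and put $e=d+p-k$. The vectors \eqref{basis} with $i<p-k$ form a basis of $X\cap H_{<e}$. Up to sign, $IW^q_{k,p}|_0$ is the determinant of the forms on this basis. It is nonzero if and only if the forms are independent and $X=Y\oplus(X\cap H_{<e})$. Since $X+H_{<e}=H$, we obtain
\begin{equation}\label{reg}
IW^q_{k,p}|_0\neq0\iff
\text{the $\varphi_i$ are independent and $Y$ is regular of degree $e$.}
\end{equation}

\textbf{(I)} By Lemma 2, the data in \eqref{T} come from a space $X$ and forms $\varphi_0,\dots,\varphi_n$ on it. By \eqref{reg}, $V=\bigcap_{i\ge1}\ker\varphi_i$ and $V'=V\cap\ker\varphi_0$ form a regular pair of degree $d+n-k$. We have $T_{n+k}w\in\widehat X\cap\E_{\le d+n-k}E$. Applying $\varphi_i$ to $T_{n+k}w$ replaces the last column of \eqref{T} by the column of $\Phi_i$. The result is $0$ for $i\ge1$ and $1$ for $i=0$. By Lemma 1, $T_{n+k}w$ is a wave function with pair $(V,V')$. Further, $\delta(U,V)\le\dim X/V=n$ and $\delta(V,U)\le\dim X/U=k$. The triangle inequality along $\lambda^lV,\lambda^lU,U,V,V'$ gives \eqref{up}.

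\textbf{(II)} Take $X=U+V$. Choose $\varphi_1,\dots,\varphi_n$ with common kernel $V$, and $\varphi_0$ with $V\cap\ker\varphi_0=V'$. By \eqref{ind}, $V$ has degree $d+n-k$, so both determinants are invertible by \eqref{reg}. As in (I), $T_{n+k}w$ is a wave function with pair $(V,V')$. By Lemma 1 its Lax operator is $L$.
\done

\section{REDUCTION TO AN $M$-COMPONENT SEED}

By Proposition 2, choosing a seed for $L$ amounts to choosing a subspace commensurable with $V$. We find good choices by averaging the subspaces $\lambda^iV$. The average is a family of subspaces depending on a real parameter.

\head{Lemma 3} To each tuple $\mathbf V=(V_1,\dots,V_N)$ of mutually commensurable subspaces one can attach subspaces $X_\rho(\mathbf V)$, $0<\rho<N$, with the following properties.

\noindent\textbf{(I)} They decrease with $\rho$, and $\bigcap V_i\subset X_\rho(\mathbf V)\subset\sum V_i$.

\noindent\textbf{(II)} They do not depend on the order of the $V_i$, and $X_\rho(g\mathbf V)=gX_\rho(\mathbf V)$ for nonzero $g\in H$.

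\noindent\textbf{(III)} If $\mathbf Y=(Y_1,\dots,Y_N)$ lies in the same commensurability class, then
\[
\int_0^N\delta\bigl(X_\rho(\mathbf V),X_\rho(\mathbf Y)\bigr)\,d\rho\le\sum_{i=1}^N\delta(V_i,Y_i).
\]

\head{Proof.} Fix a member $X_*$ of the class. For $X$ in the class put $|X|=\delta(X,X_*)-\delta(X_*,X)$. If $A$ has finite codimension in both $X$ and $X_*$, then $|X|=\dim X/A-\dim X_*/A$. So $|X|-|Y|=\dim X/Y$ when $Y\subset X$, and another choice of $X_*$ changes $|\cdot|$ by a constant. We maximise over the class the function
\[
f_\rho(X)=\sum_{i=1}^N|X\cap V_i|-\rho|X| .
\]
Put $I=\bigcap V_i$ and $J=\sum V_i$. Replacing $X$ by $X\cap J$ increases $f_\rho$ by $\rho\,\delta(X,J)$. Replacing $X$ by $X+I$ increases it by $(N-\rho)\delta(I,X)$, because $(X+I)\cap V_i=(X\cap V_i)+I$. Since $\dim J/I<\infty$, maximisers exist, and they all lie between $I$ and $J$.

Let $f^+$ be the function of a tuple $\mathbf V^+$ in the class with $V_i\subset V_i^+$, and let $\rho'\le\rho$. The natural map
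\[
(X\cap V_i)/(X\cap Y\cap V_i)\longrightarrow\bigl((X+Y)\cap V_i^+\bigr)/(Y\cap V_i^+)
\]
is injective, and $|X+Y|-|Y|=|X|-|X\cap Y|\ge0$. Hence
\[
f^+_{\rho'}(X+Y)-f^+_{\rho'}(Y)\ge f_\rho(X)-f_\rho(X\cap Y).
\]
So if $X$ maximises $f_\rho$ and $Y$ maximises $f^+_{\rho'}$, then $X+Y$ maximises $f^+_{\rho'}$. It follows that $f_\rho$ has a largest maximiser $X_\rho(\mathbf V)$, which decreases with $\rho$ and increases with the $V_i$. This proves (I) and (II).

For $0\le\rho\le N$ let $F(\rho)=\max_{I\subset X\subset J}f_\rho(X)$. This is a maximum of finitely many affine functions, and $F'(\rho)=-|X_\rho(\mathbf V)|$ outside a finite set. Also $F(0)=\sum|V_i|$, attained at $J$, and $F(N)=0$, attained at $I$. Therefore
\begin{equation}\label{trace}
\int_0^N|X_\rho(\mathbf V)|\,d\rho=\sum_{i=1}^N|V_i| .
\end{equation}
Now take $V_i^+=V_i+Y_i$. Then $X_\rho(\mathbf V^+)$ contains both $X_\rho(\mathbf V)$ and $X_\rho(\mathbf Y)$. So the integrand in (III), a step function, is at most $|X_\rho(\mathbf V^+)|-|X_\rho(\mathbf Y)|$. By \eqref{trace} the integral is at most $\sum(|V_i^+|-|Y_i|)=\sum\delta(V_i,Y_i)$.
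\done

Put $y=\lambda^l$, and let $V$ be commensurable with $yV$. Take $\mathbf V=(y^aV,\dots,y^{a+N-1}V)$ for any integer $a$. After reordering, $y\mathbf V$ and $\mathbf V$ differ in one entry only. So the subspaces $X_\rho=X_\rho(\mathbf V)$ satisfy
\begin{equation}\label{avg}
\int_0^N\delta(yX_\rho,X_\rho)\,d\rho\le\delta(y^NV,V).
\end{equation}
Let $\sigma$ be the least value of $\delta(yX,X)$ over all $X$ commensurable with $V$. We call such an $X$ \emph{minimal} if it attains this value.

\head{Proposition 3} Let $V$ be regular and commensurable with $yV$, let $X$ be commensurable with $V$, and let $j\ge1$.

\noindent\textbf{(I)} $\delta(y^jX,X)\ge\sigma j$, with equality if $X$ is minimal.

\noindent\textbf{(II)} If $X$ is minimal, then $X\cap y^{-j}X=\bigcap_{i=0}^jy^{-i}X$.

\noindent\textbf{(III)} If $X$ is minimal and $X\subset Y\subset X+yX$ or $X\subset Y\subset X+y^{-1}X$, then $Y$ is minimal.

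\noindent\textbf{(IV)} There is a regular pair $(U,U')$, of degree at most that of $V$, such that $U$ is minimal and $\delta(y^jU,U')=\sigma j$ for all $j\ge1$.

\head{Proof.} \textbf{(I)} Apply \eqref{avg} to $X$ with $N=j$. The integrand is at least $\sigma$, which gives the inequality. For minimal $X$ the triangle inequality gives the opposite one.

\textbf{(II)} The right side is contained in the left side. Each successive intersection on the right raises the codimension by at most $\delta(y^{-i}X,y^{-i-1}X)=\sigma$. So the right side has codimension at most $\sigma j$ in $X$. By (I), the left side has codimension exactly $\sigma j$.

\textbf{(III)} In the first case $Y+yY=X+yY$, which has dimension at most $\sigma+\dim Y/X$ modulo $X$. So $\delta(yY,Y)\le\sigma$. In the second case $Y+yY=Y+yX$, so $\delta(yY,Y)=\delta(yX,Y)\le\sigma$.

\textbf{(IV)} Adding one dimension to a subspace of $H$ adds at most one element to its set of degrees. Hence the set of degrees of a minimal $X$, like that of $V$, is bounded below and contains all large integers. Let $c$ be the largest integer missing from it, and take $h\in X$ of degree $c+l$. By (III), $X+\C y^{-1}h$ is minimal, and its only new degree is $c$. Repeating this step, we reach a minimal regular $U$ whose degree $d$ is as low as we wish.

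Let $u\in U$ have degree $d$. Then $u\notin yU$, so there is a hyperplane $U'$ of $U$ which contains $U\cap yU$ but not $u$. The pair $(U,U')$ is regular, since $H_{<d+1}=\C u\oplus H_{<d}$. By (II), $U\cap y^jU\subset U\cap yU\subset U'$. Hence $\delta(y^jU,U')=\delta(y^jU,U)=\sigma j$.
\done

\head{Theorem 1} Let $L$ be a solution with $M_l(L)<\infty$. Then $L=T_{n+k}L_0T_{n+k}^{-1}$ for a seed $L_0$ such that, for an integer $\sigma=\sigma_l(L)\ge0$ and all $j\ge1$,
\[
M_{lj}(L_0)=\sigma j,\qquad \sigma j\le M_{lj}(L)\le\sigma j+n+k+1 .
\]
In particular $\sigma_l(L)=\lim_{j\to\infty}M_{lj}(L)/j=\min_{j\ge1}\lfloor M_{lj}(L)/j\rfloor$.

\head{Proof.} Let $(V,V')$ be a pair of $L$, and take $(U,U')$ from Proposition 3(IV). By Lemma 1 it is a pair of a solution $L_0$, and $M_{lj}(L_0)=\sigma j$ by Proposition 1. By \eqref{ind}, $\delta(U,V)\ge\delta(V,U)$, so Proposition 2(II) supplies $T_{n+k}$. The upper bound is \eqref{up}. The lower bound follows from \eqref{sand} and Proposition 3(I).
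\done

We can now prove the main criterion.

\head{Theorem 2} Let $L$ be any solution of the $q$-mKP hierarchy, and let $l\ge1$ and $M\ge0$ be integers. The following are equivalent.

\noindent\textbf{(a)} $L$ is a generalised $q$-Wronskian solution over a seed $L_0$ with $M_l(L_0)\le M$.

\noindent\textbf{(b)} The sequence $M_{lj}(L)-Mj$, $j\ge1$, is bounded above.

\noindent\textbf{(c)} There are $a,b\ge1$ with $\gcd(a,b)=l$, $M_a(L)<\infty$ and $M_b(L)<(M+1)b/l$.

\noindent If $M_l(L)<\infty$, the least $M$ for which these conditions hold is $\sigma_l(L)$.

\head{Proof.} Assume (a), and let $(U,U')$ be a pair of $L_0$. The triangle inequality along $y^jU,\dots,yU,U'$ gives $M_{lj}(L_0)\le Mj$, so (b) follows from \eqref{up}. If (b) holds, then (c) holds with $a=l$ and $b=lj$ for large $j$.

Assume (c), and let $(V,V')$ be a pair of $L$. The integers $i$ for which $\lambda^iV$ is commensurable with $V$ form a subgroup of $\mathbb Z$. It contains $a$ and $b$, hence $l$, so $M_l(L)<\infty$. By Theorem 1,
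\[
\sigma_l(L)\,b/l\le M_b(L)<(M+1)\,b/l .
\]
As $\sigma_l(L)$ is an integer, it is at most $M$, and the seed of Theorem 1 satisfies (a). The last assertion follows from (b) and Theorem 1.
\done

For the free seed we can also bound the order of the determinant.

\head{Theorem 3} For any solution $L$ the following are equivalent.

\noindent\textbf{(a)} $L=T_{n+k}\dq T_{n+k}^{-1}$ for an operator of the form \eqref{T}.

\noindent\textbf{(b)} $M_l(L)$ is bounded in $l$.

\noindent\textbf{(c)} $M_a(L)<\infty$ and $M_b(L)<b$ for some coprime $a,b\ge1$.

\noindent Moreover, let $M\ge1$ be an integer, and suppose that $M_l(L)\le M$ for $1\le l\le2M$ and for $l=4M+1$. Then (a) holds with $k\le n<4M$.

\head{Proof.} Let $X\neq0$ be a subspace with $\lambda X\subset X$ whose degrees are bounded below, and let $g\in X$ have least degree. Then $X=g\,\C[\lambda]$, because every element of $X$ can be reduced modulo $g\,\C[\lambda]$ to degree less than $\deg g$. So $(X,\lambda X)$ is the pair of the wave function $gE=g(\dq)E$, whose Lax operator is $\dq$.

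If $M_1(L_0)=0$, a pair of $L_0$ satisfies $\lambda U\subset U'$, and hence $\lambda U=U'$ by regularity. Thus $M_1(L_0)=0$ if and only if $L_0=\dq$. The equivalence is now the case $l=1$, $M=0$ of Theorem 2.

For the last assertion let $(V,V')$ be a pair of $L$. Put $N=4M+1$, $\mathbf V=(\lambda^iV)_{|i|\le2M}$ and $X_\rho=X_\rho(\mathbf V)$. By \eqref{avg} and \eqref{sand}, the integer-valued function $\delta(\lambda X_\rho,X_\rho)$ has integral at most $M$. Hence $\lambda X_\rho\subset X_\rho$ on a set of $\rho$ of measure at least $3M+1$.

By \eqref{ind} and \eqref{sand}, $\delta(\lambda^iV,V)+\delta(V,\lambda^iV)\le2M+|i|$ for $1\le|i|\le2M$. The average of the constant tuple $(V,\dots,V)$ is $V$ for every $\rho$. Applying Lemma 3(III) in both directions, we get
\[
\int_0^N\bigl(\delta(X_\rho,V)+\delta(V,X_\rho)\bigr)d\rho\le2\sum_{i=1}^{2M}(2M+i)=12M^2+2M<4M(3M+1).
\]
So some $X=X_\rho$ satisfies $\lambda X\subset X$ and $n+k<4M$, where $n=\delta(X,V)$ and $k=\delta(V,X)$. As shown above, $(X,\lambda X)$ is a pair of $\dq$.

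If $n\ge k$, Proposition 2(II) finishes the proof. If $n<k$, use $\widetilde X=\lambda^{n-k}X\supset X$ instead. By \eqref{ind} it has the same degree as $V$, so $\delta(\widetilde X,V)=\delta(V,\widetilde X)\le k<4M$, and Proposition 2(II) applies again.
\done

It remains to describe the bounded term in Theorem 1. We use the Skolem--Mahler--Lech theorem \cite{Le}: the zeros of a linear recurrence sequence over a field of characteristic zero form the union of a finite set and finitely many arithmetic progressions.

\head{Lemma 4} Let $G$ be a $\C[\xi]$-module, let $F$ be a finite-dimensional space, and let $\alpha,\beta:F\to G$ be linear. For all large $j$, both $\alpha$ and $\beta$ map $\ker(\alpha+\xi^j\beta)$ into the torsion submodule of $G$. The dimension of this kernel is eventually periodic in $j$.

\head{Proof.} We may assume that $G$ is generated by $\alpha(F)+\beta(F)$. Then $G=G_0\oplus\C[\xi]^r$, where $G_0$ is the torsion submodule and has finite dimension. Let $j$ exceed the degrees of all polynomials occurring in $\alpha(F)$. If $\alpha(f)+\xi^j\beta(f)=0$, comparison of degrees shows that $\alpha(f)$ and $\beta(f)$ lie in $G_0$. So the kernel is that of the map
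\[
\alpha+\xi^j\beta:\ \alpha^{-1}(G_0)\cap\beta^{-1}(G_0)\longrightarrow G_0 .
\]
By the Cayley--Hamilton theorem, its matrix entries are linear recurrence sequences in $j$, and hence so are its minors. Each minor vanishes on an eventually periodic set of $j$, so the rank is eventually periodic.
\done

\head{Theorem 4} If $M_l(L)<\infty$, then $M_{lj}(L)-\sigma_l(L)\,j$ is eventually periodic in $j$.

Consequently, for every solution $L$ and every $M$, the set $\{l:M_l(L)\le M\}$ is the union of a finite set and finitely many arithmetic progressions. It is infinite for some $M$ if and only if $L$ is a generalised $q$-Wronskian solution over a seed with $(L_0^p)_{\le0}=0$ for some $p\ge1$.

\head{Proof.} Let $(V,V')$ be a pair of $L$ and put $K_j=V\cap y^{-j}V'$. Then $M_{lj}(L)=\dim V/K_j$ by Proposition 1.

\emph{Step 1. We place $K_j$ inside a minimal subspace.} Let $U$ be minimal and regular. By Proposition 3(III), all $U_a=U+yU+\dots+y^aU$ are minimal. Let $P$ be the set of $h\in H$ such that $f(y)h\in\bigcup_aU_a$ for some nonzero polynomial $f$. Then $P$ is a $\C[y]$-submodule of $H$, the quotient $H/P$ is torsion free, and the image $\overline V$ of $V$ in $H/P$ has finite dimension. Apply the first assertion of Lemma 4 with $F=\overline V\oplus\overline V$ and the two projections. It shows that $K_j\subset P$ for large $j$. So for large $j$,
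\[
K_j=V_1\cap y^{-j}V_1',\qquad V_1=V\cap P,\quad V_1'=V'\cap P .
\]

Since $V\cap U$ has finite codimension in $V_1$, there are $f\neq0$ and $a$ with $f(y)V_1\subset U_a$. The subspace $f(y)U$ is regular and lies in $U_{\deg f}$, so it is commensurable with $U$ by \eqref{ind}. Hence $X=f(y)^{-1}U_a$ is commensurable with $V$. It is minimal, because $f(y)$ commutes with $y$, and it contains $V_1$ and $V_1'$ with finite codimension.

\emph{Step 2. We isolate the term $\sigma j$.} Write
\[
X_{[a,b]}=\{h\in H:y^ih\in X\text{ for }a\le i\le b\}.
\]
By Proposition 3(I) and (II), $X_{[0,j]}=X\cap y^{-j}X$ has codimension $\sigma j$ in $X$. Let $A$ and $A'$ be the finite-dimensional spaces of linear forms on $X$ vanishing on $V_1$ and on $V_1'$ respectively. For large $j$, the space $K_j$ is the common kernel in $X_{[0,j]}$ of the forms $\varphi\in A$ and $\chi\circ y^j$, $\chi\in A'$. Thus
\[
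\dim X/K_j=\sigma j+\dim A+\dim A'-\nu_j,
\]
where $\nu_j$ is the dimension of the space of $(\varphi,\chi)\in A\oplus A'$ such that
\begin{equation}\label{rel}
\varphi+\chi\circ y^j=0\quad\text{on }X_{[0,j]} .
\end{equation}
The difference $\dim V/K_j-\dim X/K_j=\dim V/V_1-\dim X/V_1$ does not depend on $j$. So it suffices to prove that $\nu_j$ is eventually periodic.

\emph{Step 3. We rewrite \eqref{rel} in a module that does not depend on $j$.} By Step 2 and multiplication by $y^a$, we have $\dim X_{[a,b]}/X_{[a,b+m]}=\sigma m$ for $a\le b$ and $m\ge0$. So the natural injection
\[
X_{[-m,j]}/X_{[-m,j+m]}\longrightarrow X_{[0,j]}/X_{[0,j+m]}
\]
is bijective. This gives the following analogue of the factorisation of a tidy subgroup \cite{Wi}:
\begin{equation}\label{split}
X_{[0,j]}=X_{[0,j+m]}+X_{[-m,j]},\qquad m\ge0 .
\end{equation}

Let $G^+$ and $G^-$ be the direct limits, under restriction as $m\to\infty$, of the dual spaces of $X_{[0,m]}$ and of $X_{[-m,0]}$. Let $\xi$ act on $G^+$ by $\varphi\mapsto\varphi\circ y$ and on $G^-$ by $\varphi\mapsto\varphi\circ y^{-1}$. These actions are well defined, since $yX_{[0,m+1]}\subset X_{[0,m]}$ and $y^{-1}X_{[-m-1,0]}\subset X_{[-m,0]}$.

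The form $\varphi+\chi\circ y^j$ vanishes on $X_{[0,j+m]}$ for large $m$ if and only if $\varphi+\xi^j\chi=0$ in $G^+$. Since $y^jX_{[-m,j]}=X_{[-m-j,0]}$, it vanishes on $X_{[-m,j]}$ for large $m$ if and only if $\chi+\xi^j\varphi=0$ in $G^-$. By \eqref{split}, condition \eqref{rel} is therefore equivalent to
\[
(\varphi,\chi)+\xi^j(\chi,\varphi)=0\quad\text{in }G^+\oplus G^- .
\]
By Lemma 4, $\nu_j$ is eventually periodic. This proves the first assertion.

As in the proof of Theorem 2, the $l$ with $M_l(L)<\infty$, if there are any, are the multiples of a single $p$. If $\sigma_p(L)>0$, each set $\{l:M_l(L)\le M\}$ is finite by Theorem 1. If $\sigma_p(L)=0$, then $M_{pj}(L)$ is eventually periodic, and the seed of Theorem 1 satisfies $(L_0^p)_{\le0}=0$. Conversely, a seed with $(L_0^p)_{\le0}=0$ for some $p$ has $M_{pj}(L_0)=0$ for all $j$, so $M_{pj}(L)$ is bounded by \eqref{up}.
\done

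\section{EXAMPLES}

\noindent\textbf{Example 1} \emph{The threshold in Theorem 2 is sharp.} Let $l,\sigma\ge1$, and let $\mu=\lambda+\cdots\in H$ be the solution of $\lambda^l=\mu^l-\mu^{-\sigma}$. Then $U=\C[\mu]$ and $U'=(\mu-1)\C[\mu]$ form a regular pair, and so define a solution $L$. For $j\ge1$,
\[
\lambda^{lj}U+U'=\mu^{-\sigma j}(\mu^{l+\sigma}-1)^j\C[\mu]+(\mu-1)\C[\mu]=\mu^{-\sigma j}U' .
\]
Hence $M_{lj}(L)=\sigma j$ for all $j$. With $\sigma=M+1$, the equality $M_b(L)=(M+1)b/l$ holds for every multiple $b$ of $l$, but $L$ has no seed with $M_l(L_0)\le M$.

\head{Example 2} \emph{The condition on $M_a(L)$ cannot be dropped.} Let $g=\lambda e^{1/\lambda}$ and
\[
U=\C[\lambda^2]\oplus g\,\C[\lambda^2],\qquad U'=\lambda^2\C[\lambda^2]\oplus g\,\C[\lambda^2].
\]
This is a regular pair with $M_2(L)=0$. Since $g$ is not rational, the elements $\lambda,\lambda^3,\dots$ of $\lambda U$ are independent modulo $U$. So $M_1(L)=\infty$, and $L$ is not a generalised $q$-Wronskian solution over $\dq$.

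\medskip
In the next two examples $L_0=\dq$, $w=E$, $U=\C[\lambda]$ and $n=1$, and the space $X$ of Lemma 2 satisfies $\lambda X\subset X$. Then $V=\ker\varphi_1$ and $V'=V\cap\ker\varphi_0$, so Proposition 1 becomes
\begin{equation}\label{ex}
M_l(L)=\dim\Span\{\varphi_1,\ \varphi_1\circ\lambda^l,\ \varphi_0\circ\lambda^l\}-1 .
\end{equation}

\head{Example 3} \emph{Every period $p\ge2$ occurs in Theorem 4.} Let $\mu$ and $\kappa$ be distinct nonzero numbers. On $X=(\lambda-\kappa)^{-1}\C[\lambda]$ put
\[
\varphi_1(f)=f(\mu)+c\operatorname{res}_{\lambda=\kappa}f,\qquad \varphi_0(f)=f(0).
\]
These data define $T_{1+1}$ with $\Phi_1=E|_{\lambda=\mu}$ and $\Phi_0=1$. The two determinants have constant terms $c+(\mu-\kappa)^{-1}$ and $c+(\mu-\kappa)^{-1}+\kappa^{-1}$, and we choose $c\neq0$ so that neither vanishes. We have $\varphi_0\circ\lambda^l=0$. By \eqref{ex}, $M_l(L)=0$ if $\mu^l=\kappa^l$, and $M_l(L)=1$ otherwise. If $\mu/\kappa$ is a primitive $p$-th root of unity, the period is $p$.

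\head{Example 4} \emph{The finite set in Theorem 4 can be irregular, even for $T_{1+0}$.} Let $\eta_1,\eta_2,\eta_3$ be the three distinct roots of $\eta^3-2\eta^2+4\eta-4$. Put
\[
E_i=e_q(x/\eta_i)\exp\Bigl(\sum_m t_m\eta_i^{-m}\Bigr),\qquad
\Phi_1=\sum_{i=1}^3E_i,\qquad \Phi_0=\sum_{i=1}^3\eta_iE_i .
\]
The two determinants have constant terms $3$ and $9-(\sum\eta_i)(\sum\eta_i^{-1})=7$. In terms of the evaluations at the points $1/\eta_i$, the three forms in \eqref{ex} have coordinate rows $(1)$, $(\eta_i^{-l})$ and $(\eta_i^{1-l})$. Multiplying the $i$-th column by $\eta_i^l$, we see that $M_l(L)=1$ if $b_l=0$ and $M_l(L)=2$ otherwise, where
\[
b_l=\frac{\det(1,\eta_i,\eta_i^l)_{i=1,2,3}}{\det(1,\eta_i,\eta_i^2)_{i=1,2,3}} .
\]
This is Berstel's sequence: $b_0=b_1=0$, $b_2=1$ and $b_{l+3}=2b_{l+2}-4b_{l+1}+4b_l$. It vanishes exactly for $l=0,1,4,6,13,52$ \cite{Be,MT}. Therefore $L$ solves the two-component $l$-constrained hierarchy for every $l$, and it solves the one-component hierarchy exactly for
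\[
l=1,\ 4,\ 6,\ 13,\ 52 .
\]

\section{CONCLUSION}

Every $l$-constrained solution of the $q$-mKP hierarchy is a generalised $q$-Wronskian solution over a seed $L_0$ for which
\[
M_{lj}(L_0)=\sigma j,\qquad M_{lj}(L)=\sigma j+\varepsilon_j,\qquad 0\le\varepsilon_j\le n+k+1,
\]
with $\varepsilon_j$ eventually periodic. The integer $\sigma$ is the least value of $M_l$ on any seed of $L$. The generalised $q$-Wronskian solutions over $\dq$ are exactly the solutions for which $M=\sup_lM_l(L)$ is finite. For $M\ge1$, Theorem 3 and \eqref{up} show that the least order $n$ of the determinant satisfies
\[
(M-1)/2\le n<4M .
\]
We do not claim that the constant $4$ is optimal, and our proof gives no effective bound for the point where $\varepsilon_j$ becomes periodic.

The solutions considered here have formal power series coefficients. They are described by regular pairs, which do not involve $q$. Each pair therefore gives a solution for every admissible $q$, including the classical value $q=1$, and all these solutions have the same numbers $M_l$.

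\begin{thebibliography}{99}

\bibitem{Il} P. Iliev, Tau function solutions to a $q$-deformation of the KP hierarchy, Lett. Math. Phys. 44 (1998), 187--200.

\bibitem{HLC} J. He, Y. Li and Y. Cheng, $q$-deformed KP hierarchy and $q$-deformed constrained KP hierarchy, SIGMA 2 (2006), 060; arXiv:nlin/0606039.

\bibitem{YWTX} G. Yi, W. Wang, K. Tian and Y. Xu, The generalised $q$-Wronskian solutions of the $q$-deformed constrained modified KP hierarchy, arXiv:2112.14029.

\bibitem{OS} W. Oevel and W. Strampp, Wronskian solutions of the constrained Kadomtsev--Petviashvili hierarchy, J. Math. Phys. 37 (1996), 6213.

\bibitem{ZCG} J. Zhang, J. Cheng and W. Guan, The generalized Wronskian solutions of the constrained mKP hierarchy, arXiv:2605.25064.

\bibitem{Sa} M. Sato, Soliton equations as dynamical systems on infinite dimensional Grassmann manifolds, RIMS K\^oky\^uroku 439 (1981), 30--46.

\bibitem{HL1} G. F. Helminck and J. W. van de Leur, An analytic description of the vector constrained KP hierarchy, Commun. Math. Phys. 193 (1998), 627; arXiv:solv-int/9706004.

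\bibitem{HL2} G. F. Helminck and J. W. van de Leur, Geometric B\"acklund--Darboux transformations for the KP hierarchy, arXiv:solv-int/9806009.

\bibitem{Wi} G. Willis, The structure of totally disconnected, locally compact groups, Math. Ann. 300 (1994), 341--363.

\bibitem{Mo} R. G. M\"oller, Structure theory of totally disconnected locally compact groups via graphs and permutations, Canad. J. Math. 54 (2002), 795--827.

\bibitem{CH} Z. Chatzidakis and E. Hrushovski, An invariant for difference field extensions, arXiv:0902.0844.

\bibitem{FW} G. Faltings and G. W\"ustholz, Diophantine approximations on projective spaces, Invent. Math. 116 (1994), 109--138.

\bibitem{KP} D. Kazhdan and A. Polishchuk, Almost invariant subspaces and operators, arXiv:2107.08085.

\bibitem{PR} A. Polishchuk and J. Ryan, Almost invariant elements in modular lattices and subspaces, arXiv:2612.00906.

\bibitem{Le} C. Lech, A note on recurring series, Ark. Mat. 2 (1953), 417--421.

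\bibitem{Be} F. Beukers, The zero-multiplicity of ternary recurrences, Compositio Math. 77 (1991), 165--177.

\bibitem{MT} M. Mignotte and N. Tzanakis, Arithmetical study of a certain ternary recurrence sequence and related questions, Math. Comp. 61 (1993), 901--913.

\end{thebibliography}

\end{document}
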